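\documentclass{amsart}
\usepackage{amssymb,geometry,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{prob}[introthm]{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introex}[introthm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ord}{ord}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}

\title[Gizatullin's problem in Picard rank $2$]{A short solution of Gizatullin's problem for quartic surfaces of Picard rank $2$}
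\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo, Paiva and Zikas determined when the automorphisms of a general smooth quartic surface of Picard rank $2$ extend to Cremona transformations of $\PP^3$. We give a short proof of their theorem that uses neither the Sarkisov program nor the classification of Sarkisov links.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the following question.

\begin{prob}[Gizatullin]\label{problem}
Which nontrivial automorphisms of a smooth quartic surface $S\subset\PP^3$ extend to birational self-maps of $\PP^3$?
\end{prob}

\noindent
Among smooth hypersurfaces of dimension at least two, only quartic surfaces can have nonlinear automorphisms \cite{MM}. Oguiso found quartics with infinite automorphism group for which every automorphism extends \cite{Og2}, and others for which only the identity does \cite{Og1}. The latter rest on a theorem of Takahashi \cite{Tak}: if a nonregular Cremona transformation preserves $S$, then $S$ contains a curve of degree less than $16$ that is not cut out by another surface. In Picard rank $2$, Paiva and Quedo \cite{PQ} deduced that the discriminant of such a quartic is at most $233$. Araujo, Paiva and Zikas \cite{APZ} then obtained the sharp result below. Their method has since been applied to other Fano threefolds in \cite{AGP}.

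Write $\Bir(\PP^3;S)$ for the group of Cremona transformations mapping $S$ birationally onto itself, and $\Aut(\PP^3;S)$ for the subgroup of regular ones. Write $\Aut^\pm(S)$ for the group of automorphisms acting by $\pm1$ on $H^0(S,\Omega^2_S)$. The \emph{discriminant} of $S$ is minus the determinant of the intersection form on $\Pic(S)$.

\begin{introthm}[\cite{APZ}]\label{main}
Let $S\subset\PP^3$ be a smooth complex quartic surface of Picard rank $2$, and let $r$ be its discriminant.
\begin{enumerate}
\item For $r>57$ and for $r=52$, we have $\Bir(\PP^3;S)=\Aut(\PP^3;S)=\{id\}$.
\item For all other $r$, each nontrivial element of $\Aut^\pm(S)$ extends to a nonregular Cremona transformation of $\PP^3$, and we are in one of four cases:
\begin{itemize}
\item $r\in\cR_0=\{9,12,16,24,25,33,36,44,49,57\}$ and $\Aut(S)=\Aut^\pm(S)=\{id\}$;
\item $r\in\cR_1=\{17,41\}$ and $\Aut(S)=\Aut^\pm(S)\cong\ZZ_2$;
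\item $r\in\cR_2=\{28,56\}$ and $\Aut^\pm(S)\cong\ZZ_2*\ZZ_2$;
\item $r\in\cR_3=\{20,32,40,48\}$ and $\Aut^\pm(S)\cong\ZZ$.
\end{itemize}
\end{enumerate}
\end{introthm}

The word ``nontrivial'' is implicit in \cite{APZ}. It cannot be omitted; see Remark~\ref{rem:identity}.

We describe our argument by comparison with the original one. To prove (1), \cite{APZ} factors a Cremona transformation by the volume preserving Sarkisov program and classifies the possible first links. This involves ruling out antiflips, through a Diophantine search and the study of an exceptional curve, and then deforming to the smooth curves classified by Blanc and Lamy \cite{BL}. We replace all of this by one observation. Let $H$ be the hyperplane class of $S$. The Noether--Fano inequality behind Takahashi's theorem yields a curve $C$ for which $4H-C$ is \emph{big} on $S$, and in Picard rank $2$ big classes are effective. One of $C$ and $4H-C$ has degree at most $8$. This halves Takahashi's bound and leads directly to the values $57$ and $52$.

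To prove (2), \cite{APZ} computes matrices for generators of $\Aut^\pm(S)$ in eight cases and matches them with products of links taken from the tables of \cite{BL,CM}. We need neither the matrices nor the tables. All the involutions we need come from one double cover construction. For $r\in\cR_3$, we show that the lattice $\Pic(S)$ dictates the outcome of the relevant two-ray games, and that the resulting quartic models of $S$ are too closely spaced to miss $g^*H$ for any $g\in\Aut^\pm(S)$. Only this last case uses threefold theory, in the form of three classical theorems on which those tables also depend (Theorem~\ref{thm:classical}).

\begin{introex}[$r=48$]
The ample classes of square $4$ form a sequence $(D_j)_{j\in\ZZ}$ with $D_0=H$ and $D_{j-1}+D_{j+1}=4D_j$. Blowing up a curve in $|D_{-1}|$ leads to a smooth Fano threefold containing $S$, whose ample generator restricts to $kD_1-D_0$ for some $k\geq1$. The square of this class lies between $1$ and $22$, which forces $k=4$, and the threefold is then $\PP^3$. So Cremona transformations lead from $D_0$ to $D_2$, and likewise to every $D_{2j}$. Each $g^*H$ is one of these classes, because $g^*H\equiv H$ modulo $2\Pic(S)$.
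\end{introex}

Section~\ref{sec:K3} treats the lattice and the automorphism group of $S$. Section~\ref{sec:bir} contains one obstruction to Cremona transformations and two constructions of birational maps. Section~\ref{sec:main} deduces Theorem~\ref{main}. No result of \cite{APZ} is used.

\medskip
\noindent\textbf{Notation \& Conventions.}
The ground field is $\CC$. Throughout, $S$, $r$ and $H$ are as above, and $N=\Pic(S)$. A \emph{class} is an element $D\in N$, and its \emph{degree} is $H\cdot D$. Curves are reduced and irreducible. A class is \emph{big} if it is the sum of an ample and an effective $\QQ$-divisor.

\section{Quartic surfaces and their automorphisms}\label{sec:K3}

We use the following standard facts on K3 surfaces, all of which are in \cite{Huy}.
\begin{itemize}
\item The lattice $N$ is even. Curves have square at least $-2$. If $D^2\geq-2$, then $D$ or $-D$ is effective.
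\item An ample class is base point free, unless there are curves $E,\Gamma$ with $E^2=0$ and $E\cdot\Gamma=1$.
\item The lattice $T=N^\perp\subset H^2(S,\ZZ)$ has rank $20$, and $T_\QQ$ is an irreducible Hodge structure. There is a natural isomorphism $N^*/N\cong T^*/T$. Isometries of $N$ and $T$ glue to an isometry of $H^2(S,\ZZ)$ exactly when they agree on this group. Elements of $\Aut^\pm(S)$ act by $\pm1$ on $T$, hence on $N^*/N$.
\item (Torelli) $\Aut(S)$ is identified with the group of Hodge isometries of $H^2(S,\ZZ)$ preserving the ample cone. The stabilizer of an ample class is finite.
\end{itemize}

\subsection{The Picard lattice}
A $(-2)$-curve spans an extremal ray of the plane cone $\NE(S)$, so $S$ has at most two of them. Any two classes satisfy
\begin{equation}\tag{$\star$}\label{gram}
(D_1\cdot D_2)^2-D_1^2D_2^2=ry^2,
\end{equation}
where $y\in\ZZ$ is their determinant in a basis of $N$.

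\begin{lem}\label{lem:lattice}\leavevmode
\begin{enumerate}
\item Let $d,s\in\ZZ$ with $s$ even. A class of degree $d$ and square $s$ exists if and only if $d^2-ry^2=4s$ for some $y\in\ZZ$. There are two such classes if $d$ is even and $y\neq0$, and only one otherwise.
\item We have $r\equiv0,1,4\pmod 8$ and $r\geq9$.
\item Ample classes are base point free. A nef class $D$ with $0<2D^2<r$ is ample.
\item Big classes are effective.
\end{enumerate}
\end{lem}

\begin{proof}
As $N$ is even, $H$ is primitive. Complete it to a basis $\{H,W\}$ and put $b=H\cdot W$. Then $r\equiv b^2\pmod8$.

(1) The condition is necessary by \eqref{gram}. If it holds, then $d^2\equiv(by)^2\pmod 8$, so $d\equiv by\pmod4$ after changing the sign of $y$ if needed. Take $D=\frac{d-by}{4}H+yW$. The only other vector of $N_\RR$ with this degree and square is $\frac d2H-D$.

(2) If $r=8$, then (1) gives a $(-2)$-class of degree $0$, which is absurd. If $r=1$ or $4$, it gives an effective class of square $0$ and degree $1$ or $2$. But a line, a conic and a sum of two lines all have negative square.

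(3) Curves $E,\Gamma$ as above would give $ry^2=1$ in \eqref{gram}. A nef class $D$ of positive square that is not ample is orthogonal to a $(-2)$-curve, which gives $ry^2=2D^2$.

(4) Write $D\equiv\varepsilon H+\sum a_j\Gamma_j$ with $\varepsilon,a_j>0$ and distinct curves $\Gamma_j$. The class
\[
D_0=D-\sum\lfloor a_j\rfloor\Gamma_j\equiv\varepsilon H+\sum\bigl(a_j-\lfloor a_j\rfloor\bigr)\Gamma_j
\]
has positive degree. In the expansion of $D_0^2$ at most two terms are negative, and each exceeds $-2$. So $D_0^2>-4$, that is, $D_0^2\geq-2$. Hence $D_0$ is effective, and so is $D$.
\end{proof}

\subsection{The automorphism group}
The results of this subsection are known \cite{GLP,PQ,APZ}. We include direct proofs.

\begin{lem}\label{lem:finite}
An automorphism $g$ of prime order $p$ is an involution, and the classes it fixes are the multiples of an ample class $A$ with $A^2=2$. In particular, only the identity fixes $H$.
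\end{lem}

\begin{proof}
Suppose that $g$ acts trivially on $N$. Then it acts nontrivially on $T$, so $1+g^*+\dots+(g^*)^{p-1}=0$ on $T$ by irreducibility. Thus $p-1$ divides $20$, and $p$ annihilates the group $N^*/N$ of order $r\geq9$. So $p$ is odd and $r\in\{p,p^2\}$. If $r=p$, then $8$ divides $p-1$. If $r=p^2$, then $N^*=\frac1pN$, and $p$ divides $H^2=4$. Both are impossible.

Summing over an orbit shows that $g$ fixes a primitive ample class $A$. It must then act by $-1$ on $A^\perp\subset N$. So $p=2$, and $g$ acts on $T$ by a sign $\epsilon$. On $N$, the map $\epsilon g^*$ is the reflection $x\mapsto x-2\frac{x\cdot B}{B^2}B$ in a primitive class $B$, where $B=A$ if $\epsilon=-1$ and $B\cdot A=0$ if $\epsilon=1$. It is trivial on $N^*/N$. Taking $x\in N^*$ with $x\cdot B=1$ gives $B^2=\pm2$. No $(-2)$-class is orthogonal to an ample class, so $B=A$ and $A^2=2$.

Since $H^2=4$, we have $H\notin\ZZ A$. So the finite stabilizer of $H$ has no element of prime order.
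\end{proof}

Conversely, an ample class $A$ with $A^2=2$ is base point free, so it defines a double cover $S\to\PP^2$. We write $\sigma_A$ for the covering involution. Every involution lies in $\Aut^\pm(S)$.

The rays of the positive cone $\{x\in N_\RR: x^2>0,\ x\cdot H>0\}$ form a line $\LL$, isometric to $\RR$, with distance given by
\[
x_1\cdot x_2=\sqrt{x_1^2\,x_2^2}\,\cosh\operatorname{dist}(x_1,x_2).
\]
The orbit of $H$ under $\Aut(S)$ is free by Lemma~\ref{lem:finite}, and locally finite in $\LL$ by Lemma~\ref{lem:lattice}(1). Thus $\Aut(S)$ is a discrete group of translations and reflections of $\LL$. Its reflections are the involutions $\sigma_A$, and $\sigma_A$ has center $A$.

\begin{prop}\label{prop:groups}
If $r\leq57$ and $r\neq52$, then one of the four cases of Theorem~\ref{main}(2) holds. For $r\in\cR_1\cup\cR_2$, the group $\Aut(S)$ is generated by involutions $\sigma_A$ with $H\cdot A\leq8$. For $r\in\cR_3$, no nonzero class has square $0$ or $\pm2$.
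\end{prop}

\begin{proof}
By Lemma~\ref{lem:lattice}(2), $r$ lies in one of the sets $\cR_j$. We apply Lemma~\ref{lem:lattice}(1) repeatedly.

\emph{For $r\in\cR_0\cup\cR_1$ there are no nontrivial translations.} Such an $r$ is a square, or has the form $d^2+8$, or equals $41=(19^2+8)/3^2$. So $S$ has a primitive class of square $0$ or a $(-2)$-curve. There are finitely many of these, so every automorphism has a positive power fixing a nonzero class. A translation by $t\neq0$ has eigenvalues $e^{\pm t}$, so it has no such power.

\emph{For $r\in\cR_0\cup\cR_3$ there are no classes of square $2$, hence no reflections.} If $r\neq49$, then $r$ is divisible by $3$, $5$, $11$ or $16$, and $8$ is not a square modulo these numbers. If $r=49$, use that $9-1$ is the only way to write $8$ as a difference of squares. This settles $\cR_0$.

Let $r\in\cR_1\cup\cR_2$. Then $r=d^2-8$ with $5\leq d\leq8$, and $d$ is the least positive degree of a class of square $2$. Any class $A$ of square $2$ and degree $d$ is nef, since otherwise reflection in a $(-2)$-curve would lower its degree within the positive cone. So $A$ is ample by Lemma~\ref{lem:lattice}(3). For $r\in\cR_1$ we get $\Aut(S)=\langle\sigma_A\rangle$. For $r\in\cR_2$ there are two such classes, one on each side of $H$, and no center of reflection is closer to $H$. The two involutions therefore generate $\Aut(S)\cong\ZZ_2*\ZZ_2$.

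Let $r\in\cR_3$. Then $r$ is not a square, and it is divisible by $5$ or $16$, modulo which $-8$ is not a square. So no nonzero class has square $0$ or $-2$, and the ample cone is the positive cone. By Pell's equation, $N$ has an isometry of infinite order. Some power of it preserves the positive cone and is trivial on $N^*/N$. Gluing this power to the identity of $T$ gives an element of infinite order in $\Aut^\pm(S)$. As there are no reflections, $\Aut^\pm(S)\cong\ZZ$.
\end{proof}

\section{Tools from birational geometry}\label{sec:bir}

\subsection{The Noether--Fano inequality}
The next statement comes from Takahashi's argument \cite{Tak}; see also \cite[Appendix]{Og3}. What we add is to record that $4H-C$ is big, rather than only that $\deg C<16$.

\begin{prop}\label{prop:NF}
Let $\varphi$ be a Cremona transformation of degree $n>1$ that maps $S$ birationally onto a smooth quartic. Let $M$ be a general member of the linear system defining $\varphi$. Then $M$ has multiplicity $\mu>n/4$ along some curve $C\subset S$. Moreover, $C\notin\ZZ H$ and $4H-C$ is big.
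\end{prop}

\begin{proof}
Choose a birational morphism $p\colon W\to\PP^3$, with $W$ smooth and projective, such that $q=\varphi\circ p$ is a morphism. Denoting strict transforms by a subscript, write
\[
K_W=p^*K_{\PP^3}+\sum k_EE,\qquad S_W=p^*S-\sum s_EE,\qquad M_W=p^*M-\sum m_EE,
\]
where $E$ runs over the $p$-exceptional prime divisors. Let $\ell$ be the preimage under $q$ of a general line. As $q$ is an isomorphism near $\ell$, we have $K_W\cdot\ell=-4$, $S_W\cdot\ell=4$, $M_W\cdot\ell=1$ and $E\cdot\ell\geq0$. Intersecting $\ell$ with $K_W+S_W$ and with $nK_W+4M_W$ gives
\begin{equation}\label{eq:NF}
\sum(k_E-s_E)\,E\cdot\ell=0,\qquad\sum(nk_E-4m_E)\,E\cdot\ell=4-4n<0.
\end{equation}

Take coordinates $x_1,x_2,x_3$ centered at a general point of $p(E)$, such that $x_2$ and $x_3$ vanish on $p(E)$, and such that $S=\{x_3=0\}$ if $p(E)\subset S$. The form $\bigwedge_j dx_j/x_j$ has at most a simple pole along $E$, so
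\[
k_E\geq\ord_Ex_1+\ord_Ex_2+\ord_Ex_3-1.
\]
Hence $k_E\geq s_E$, and the inequality is strict unless $p(E)$ is a curve in $S$. By \eqref{eq:NF}, there is an $E$ such that $C=p(E)$ is a curve in $S$ and $m_E>nk_E/4$.

Over the generic point of $C$, we reach $E$ by blowing up its center finitely many times, and each center is a curve dominating $C$. Let $\mu_j$ be the multiplicity of the strict transform of $M$ along the $j$-th center, so that $\mu_j\leq\mu_1=\mu$. Let $w_j$ be the order along $E$ of the pullback of the $j$-th exceptional divisor. Then $k_E=\sum w_j$ and $m_E=\sum\mu_jw_j\leq\mu k_E$. Therefore $\mu>n/4$.

The divisor $M|_S-\mu C$ is effective, and
\[
\mu(4H-C)\sim(4\mu-n)H+(M|_S-\mu C),
\]
so $4H-C$ is big. Finally, if $C\sim tH$, then $C$ is cut out on $S$ by a surface of degree $t$. Intersecting that surface with the general member $M$ gives $nt\geq\mu\deg C=4\mu t$, a contradiction.
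\end{proof}

\subsection{Extending involutions}
For smooth curves $C$, the construction below appears in \cite{Zik}, \cite{APZ} and \cite[Theorem~1.2]{AGP}. Allowing any effective divisor spares us all generality checks.

\begin{prop}\label{prop:inv}
Let $A$ be an ample class with $A^2=2$. If $4H-A$ is effective, then $\sigma_A$ extends to a Cremona transformation.
\end{prop}

\begin{proof}
Let $X$ be the blowup of $\PP^3$ along the subscheme given by a divisor $C\in|4H-A|$. Let $E$ be the exceptional Cartier divisor, and put $\mathcal L=\OO_X(4)\otimes\OO_X(-E)$. Locally $S=\{z=0\}$ and $C=\{z=f=0\}$, and $X$ is given by $zv=fu$ with $(u:v)\in\PP^1$. Quartics containing $C$ give sections of $\mathcal L$. The section given by $S$ has zero scheme $\{u=z=0\}$, a copy of $S$. In particular $X$ is smooth along $S$, and $\mathcal L|_S=4H-C=A$.

Choose three quartics cutting out $C+A_j$ on $S$, where $A_1,A_2,A_3$ span $|A|$. With the equation of $S$, they give four sections of $\mathcal L$ without common zeros. These define a morphism $\psi\colon X\to\PP^3$ of degree $\mathcal L^3=A^2=2$. The surface $S$ is the preimage of a plane, and $\psi|_S$ is the double cover given by $|A|$. Over a neighborhood of this plane, $\psi$ is thus a finite double cover of smooth varieties. Its covering involution is a birational self-map of $X$, hence of $\PP^3$, that restricts to $\sigma_A$.
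\end{proof}

\subsection{Links determined by the Picard lattice}
We need three classical results.

\begin{thm}\label{thm:classical}
Let $X$ be a smooth projective threefold.
\begin{enumerate}
\item \textup{(\cite{Kol}, \cite[Theorems 6.14 and 6.15]{KM})} A small contraction of a $K_X$-trivial extremal ray has a flop, which is again smooth and projective.
\item \textup{(\cite{Mori}, \cite[Theorems 1.32 and 3.7]{KM})} A $K_X$-negative extremal ray $R$ has a contraction $f\colon X\to Y$, and $f^*\Pic(Y)=R^\perp$. If all fibers have dimension at most $1$, then $Y$ is smooth, and $f$ is a conic bundle or the blowup of a smooth curve.
\item \textup{(Iskovskikh, see \cite[\S12.2]{IP})} Suppose that $\Pic(X)=\ZZ L$ with $L$ ample and $-K_X=iL$, $i>0$. Then $iL^3\leq22$ and $i\leq4$, with $i=4$ only for $X\cong\PP^3$.
\end{enumerate}
\end{thm}

\begin{defi}
A \emph{Fano model} $(Y,L,i)$ of $S$ is a smooth Fano threefold $Y$ of Picard rank $1$ and index $i$, with an embedding of $S$ as an anticanonical divisor. Here $L\in N$ is the restriction of the ample generator of $\Pic(Y)$.
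\end{defi}

The square $L^2$, computed on $S$, is $i$ times the cube of that generator. So $i$ divides $L^2$, and $L^2\leq22$.

For $r\in\cR_3$, Proposition~\ref{prop:groups} shows that $S$ has no involution, that the ample cone is the positive cone, and that every nonzero nef or effective class is ample. Under these conditions the two-ray game (see \cite{Takeuchi}) can end in only one way. The use of $\Pic(S)$ in its first half follows \cite{ACM} and \cite[\S3]{APZ}.

\begin{prop}\label{prop:link}
Suppose that $r\in\cR_3$. Let $(Y,L,i)$ be a Fano model, and let $D$ be a class such that $\{L,D\}$ is a basis of $N$ and both $D$ and $iL-D$ are ample. Then there are a Fano model $(Y^+,L^+,i^+)$ and a birational map $Y\dashrightarrow Y^+$ restricting to the identity of $S$, such that
\[
L^+=kD-L\ \text{ for some integer }k\geq1,\qquad\text{and}\qquad i^+L^+-D\ \text{ is ample}.
\]
\end{prop}

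\begin{proof}
Let $X\to Y$ be the blowup of a smooth curve in $|iL-D|$, which exists by Lemma~\ref{lem:lattice}(3). The strict transform of $S$ is a copy of $S$ in $|-K_X|$, and $-K_X|_S=D$. Restriction $\Pic(X)\to N$ is therefore an isomorphism, by which we identify the two groups. Since $D$ is ample on $S$, the divisor $-K_X$ is nef and big, and every $K_X$-trivial curve is disjoint from $S$.

Let $R_0$ be the ray of $\NE(X)$ contracted by $X\to Y$, and let $R$ be the other extremal ray. Then $L\cdot R_0=0$ and $L\cdot R>0$. If $R$ is $K_X$-negative, put $X^+=X$ and $R^+=R$. Otherwise a multiple of $-K_X$ contracts $R$, by the base point free theorem. This contraction is small, because an exceptional divisor would miss $S$ and so be zero in $\Pic(X)=N$. Let $X^+$ be the flop. It is isomorphic to $X$ near $S$, and again $\Pic(X^+)=N$. The divisor $-K_{X^+}$ is nef and vanishes on the flopped ray, so it is positive on the other extremal ray, which we call $R^+$.

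Let $f\colon X^+\to Y^+$ be the contraction of $R^+$, and let $L^+$ be the pullback of the ample generator of $\Pic(Y^+)$. On $S$ this class is nef and nonzero, hence ample. So $f|_S$ is finite. Since $S$ is $f$-ample, all fibers of $f$ have dimension at most $1$. If $f$ were a conic bundle, then $f|_S$ would be a double cover, and $S$ would have an involution. Hence $f$ is the blowup of a smooth curve in a smooth threefold. Let $E^+$ be its exceptional divisor.

The surface $S$ contains no fiber of $E^+$ and has intersection number $1$ with each. So $f$ embeds $S$ in $Y^+$ as an anticanonical divisor. As $Y^+$ has Picard rank $1$, we obtain a Fano model $(Y^+,L^+,i^+)$. The class $i^+L^+-D=E^+|_S$ is effective and nonzero, hence ample.

Since $\{L^+,E^+\}$ is a basis of $N$, so is $\{L^+,D\}$. Thus $L^+=kD+\epsilon L$ with $k\in\ZZ$ and $\epsilon=\pm1$. If there is no flop, then $L^+\cdot R_0>0$ gives $k>0$, and $L^+\cdot R=0$ gives $\epsilon=-1$. If there is a flop, then on the flopped curves in $X^+$ the class $D$ is zero, $L$ is negative and $L^+$ is positive, so again $\epsilon=-1$. In both cases $kD=L+L^+$ has positive degree, so $k\geq1$.
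\end{proof}

\section{Solution of Gizatullin's problem in Picard rank $2$}\label{sec:main}

\begin{prop}\label{prop:negative}
If $r>57$ or $r=52$, then every Cremona transformation that maps $S$ birationally onto a smooth quartic is regular.
\end{prop}

\begin{proof}
Let $\Gamma\notin\ZZ H$ be a curve on $S$ of degree $d\leq8$. By \eqref{gram},
\[
0<ry^2=d^2-4\Gamma^2\leq d^2+8\leq72,
\]
so $y^2=1$ and $r\equiv d^2\pmod8$. If $d\leq6$, then $r\leq44$. If $d=7$, then $r$ is odd and at most $57$. So $d=8$. Then $8$ divides $r$, whence $r\geq64$ and $\Gamma^2\leq0$. We have shown that a curve outside $\ZZ H$ has degree at least $8$, and is not big if its degree is $8$.

Suppose that a nonregular transformation exists, and take $C$ as in Proposition~\ref{prop:NF}. Then $\deg C\geq8$, so the big class $4H-C$ has degree at most $8$. By Lemma~\ref{lem:lattice}(4) it is represented by an effective divisor, and some component $\Gamma$ of that divisor lies outside $\ZZ H$. It follows that $4H-C=\Gamma$ is a big curve of degree $8$, a contradiction.
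\end{proof}

We turn to automorphisms of infinite order. Call a class \emph{reachable} if it is the hyperplane class of an embedding of $S$ as a quartic that is the restriction of a Cremona transformation.

\begin{lem}\label{lem:step}
For $r=20,32,40,48$, put $\delta=6,12,76,28$ respectively. There are two distinct reachable classes of degree $\delta$. For $r=48$, they are congruent to $H$ modulo $2N$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lattice}(1) there are two classes $D$ with $(H\cdot D,D^2)=(10,20)$, $(8,8)$, $(8,6)$, $(8,4)$ respectively. Fix either one. By \eqref{gram}, $\{H,D\}$ is a basis. Both $D$ and $4H-D$ have positive degree and square, so they are ample. Proposition~\ref{prop:link}, applied to $(\PP^3,H,4)$ and $D$, gives the first four rows of this table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|c|c|c|}
\hline
r&(L^2,\,L\cdot D,\,D^2)&(kD-L)^2\text{ for }k=1,2,\dots&k&L^+\cdot D&i^+\\
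\hline
20&(4,10,20)&\mathbf{4},\ 44,\dots&1&10&4\\
32&(4,8,8)&-4,\ \mathbf{4},\ 28,\dots&2&8&4\\
48&(4,8,4)&-8,\ -12,\ -8,\ \mathbf{4},\ 24,\dots&4&8&4\\
40&(4,8,6)&-6,\ -4,\ \mathbf{10},\ 36,\dots&3&10&2\\
\hline
40&(10,10,6)&-4,\ -6,\ \mathbf{4},\ 26,\dots&3&8&4\\
\hline
\end{array}
\]
In each row, $k$ is determined by $0<(L^+)^2\leq22$. To find $i^+$, apply \eqref{gram} to the basis of ample classes $\{L^+,i^+L^+-D\}$. This gives
\[
i^+(L^+)^2>L^+\cdot D+\sqrt r>12.
\]
Since $i^+\leq4$ and $i^+$ divides $(L^+)^2$, only the listed value is possible.

For $r=20,32,48$ we thus have $Y^+\cong\PP^3$, and we reach $D-H$, $2D-H$, $4D-H$ respectively. For $r=40$ we arrive at a Fano model of index $2$ with $L^+=3D-H$. Apply Proposition~\ref{prop:link} to this model and $D'=2L^+-D$. This is allowed, because $\{L^+,D'\}$ is a basis and both $D'$ and $2L^+-D'=D$ are ample. The outcome is the last row: we return to $\PP^3$ and reach $3D'-L^+=12D-5H$.

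In every case the class reached has degree $\delta$, and the two choices of $D$ give different classes.
\end{proof}

\begin{prop}\label{prop:Z}
If $r\in\cR_3$, then every $g\in\Aut^\pm(S)$ extends to a Cremona transformation.
\end{prop}

\begin{proof}
Define $\theta>0$ by $4\cosh\theta=\delta$. The classes of Lemma~\ref{lem:step} are the two points of $\LL$ at distance $\theta$ from $H$. Apply the lemma to each new quartic in turn, and compose the transformations. We obtain reachable classes $H_j$, $j\in\ZZ$, spaced at intervals $\theta$ along all of $\LL$. One of them is within $\theta/2$ of $g^*H$. For this one, \eqref{gram} gives
\[
16+ry^2=(g^*H\cdot H_j)^2\leq16\cosh^2(\theta/2)=8+2\delta.
\]
We claim that $y=0$. For $r=20$ and $r=32$ this is immediate. In the other two cases $y^2\leq1$. For $r=40$, the claim follows because $56$ is not a square. For $r=48$, all degrees are even by \eqref{gram}, so $H/2\in N^*$. Since $g$ acts by $\pm1$ on $N^*/N$, we get $g^*H\equiv H\equiv H_j$ modulo $2N$, and the determinant $y$ is even.

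So $g^*H=H_j$. Let $\varphi$ be a Cremona transformation reaching $H_j$. Both $\varphi|_S$ and $g$ embed $S$ in $\PP^3$ by the complete linear system $|H_j|$. After composing $\varphi$ with a linear map, we have $\varphi|_S=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An element of $\Aut(\PP^3;S)$ fixes $H$. By Lemma~\ref{lem:finite} it is the identity on $S$, and hence on $\PP^3$. Together with Proposition~\ref{prop:negative}, this proves (1). It also shows that any extension of a nontrivial automorphism is nonregular.

The groups in (2) are given by Proposition~\ref{prop:groups}. For $r\in\cR_0$ there is nothing to extend. For $r\in\cR_1\cup\cR_2$, the group is generated by involutions $\sigma_A$ with $d=H\cdot A\leq8$. The class $4H-A$ has degree $16-d>0$ and square $66-8d>0$, so it is effective, and Proposition~\ref{prop:inv} applies. For $r\in\cR_3$ we use Proposition~\ref{prop:Z}.
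\end{proof}

\begin{rem}\label{rem:identity}
We explain why the identity is excluded in Theorem~\ref{main}(2). Nothing above depends on this. Let $r=57$. By Lemma~\ref{lem:lattice}(1), there is exactly one curve $\Gamma\notin\ZZ H$ of degree at most $8$, and it is a smooth rational curve of degree $7$. The class $D=4H-\Gamma$ has degree $9$ and square $6$. It is therefore represented by a curve, and is ample by Lemma~\ref{lem:lattice}(3). As in Proposition~\ref{prop:link}, the blowup of $\Gamma$ initiates a link $\chi$. By \cite[Table~2]{BL} and \cite[No.~90]{CM}, the link ends with the blowup of a rational curve of degree $7$ in $\PP^3$. The new hyperplane class $kD-H$ has square $4$, so it is ample and equals $3D-H$. Thus $\chi$ embeds $S$ as a smooth quartic, whose own link is $\chi^{-1}$.

Let $\varphi$, $n$, $\mu$ and $C$ be as in Proposition~\ref{prop:NF}. Then $C=\Gamma$, since otherwise the big class $4H-C$ would equal $\Gamma$. So $\varphi\circ\chi^{-1}$ has degree $11n-40\mu<n$. By induction on $n$, the map $\varphi$ equals $\chi$ followed by a linear map. But $\chi$ changes the hyperplane class, while $\Aut(S)=\{id\}$. Hence $\Bir(\PP^3;S)=\{id\}$ for $r=57$.
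\end{rem}

\end{document}
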